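\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorema}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Likelihood of chaos by counting itineraries]{Asymptotic likelihood of chaos for circle maps by counting itineraries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takahasi proved that for the circle maps $\theta\mapsto\theta+a+L\Phi(\theta)$, with $\Phi$ a Morse function, the derivatives along all critical orbits grow exponentially for a set of $a$ whose measure tends to $1$ as $L\to\infty$. We give a short, self-contained proof. It counts itineraries of critical orbits and needs no bounded distortion estimate. It also gives growth at the rate $L^{10n/11}$ outside a set of parameters of measure $O(L^{-1/11})$, and for this rate the bound on the measure is optimal.
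\end{abstract}
\maketitle

\section{Introduction}

How large is the set of chaotic maps in a family of one-dimensional maps with critical points? A standard test for chaos is the condition of Collet and Eckmann \cite{CE}, that derivatives grow exponentially along the orbits of the critical values. Beginning with Jakobson \cite{J} and Benedicks and Carleson \cite{BC85,BC91}, many authors have found chaotic parameter sets of positive measure; see for instance \cite{T93a,T93b,Lu,WY06,GS,Y}. These constructions take place near one well-chosen map, and say little about the rest of the parameter range.

Let $\Phi\colon S^1=\mathbb R/\mathbb Z\to\mathbb R$ be a $C^2$ function all of whose critical points are non-degenerate, and put
$$f_{a,L}(\theta)=\theta+a+L\Phi(\theta),\qquad a\in[0,1),\quad L>0.$$
For large $L$ these maps arise in the work of Wang and Young on strange attractors, where sets of good parameters of positive measure were obtained \cite{WY02,WY06}. Takahasi \cite{Ta} proved the global statement that the measure of the good set tends to $1$ as $L\to\infty$. Takahasi and Wang \cite{TW} extended this to maps with logarithmic singularities.

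The proofs in \cite{Ta,TW}, which are the closest to this paper, follow the scheme of Tsujii \cite{T93a,T93b}. They require distortion bounds in phase space and in parameter space, a separate initial stage of the induction, expansion outside a critical neighborhood, a distinction between essential and inessential returns, and nested coverings of the excluded parameters. We show that one counting argument replaces all of these.

\subsection{Statement of the result}
Let $C$ be the critical set of $f_a=f_{a,L}$, which is the same for every $a$. For $c\in C$ and $i\geq0$ put $c_i(a)=f_a^{i+1}(c)$. For $\tau>0$ let
$$A_{L,\tau}=\left\{a\in[0,1)\colon |(f_a^n)'(c_0(a))|\geq(\tau L)^n\text{ for all }n\geq0\text{ and }c\in C\right\}.$$
The Lebesgue measure of a set $A$ is written $|A|$.

\begin{theorema}
There are constants $K$ and $L_0$, depending only on $\Phi$, such that
$$|A_{L,\tau}|\geq1-K\tau\qquad\text{whenever }L\geq L_0\text{ and }\tau\geq L^{-1/11}.$$
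In particular, let $\lambda=10/11$ and $A_L^{(\infty)}=A_{L,L^{-1/11}}$. Then $|(f_a^n)'(c_0(a))|\geq L^{\lambda n}$ for all $a\in A_L^{(\infty)}$, $c\in C$ and $n\geq0$. The set $A_L^{(\infty)}$ has positive measure for all large $L$, and $|A_L^{(\infty)}|\to1$ as $L\to\infty$.
\end{theorema}

The second part is the main theorem of \cite{Ta}, which was proved there with some $\lambda<1/72$. The first part allows any $\lambda\in[10/11,1)$, with an exceptional set of measure $O(L^{\lambda-1})$.

The order of the bound is optimal. Indeed $|f_a'|\leq BL\operatorname{dist}(\cdot,C)$ for a constant $B\geq1$, by \eqref{der} below, and $c_0(a)=c_0(0)+a$. So for $0<\tau\leq1$ the inequality with $n=1$ already fails on a set of measure at least $\tau/B$. This also shows that, for fixed $\lambda>0$, the convergence cannot be faster than every power of $L^{-1}$, contrary to a remark that follows the theorem in \cite{Ta}.

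\subsection{Outline of the proof}
We impose one condition: the product of the first $n$ distances from each critical orbit to $C$ must be at least $\eta^n$, where $\eta$ is a constant multiple of $\tau$. To estimate the set where this first fails, we fix the distances up to a factor $2$. We then multiply the number of possible itineraries by the largest diameter of a set of parameters sharing an itinerary.

Consider a visit at distance $\delta$ from $C$ together with the bound period that follows it, $q$ iterates in all. Up to factors $\mathrm{const}^q$, two things happen. The fold at the critical point shrinks the set of possible positions, so the number of itineraries is multiplied by at most $L^q\delta^{11/6}$. The orbit shadows a critical orbit, so the derivative is multiplied by at least $L^q\delta^{7/6}$. The quotient $\delta^{2/3}$ is the gain in measure.

We never need to know that the image of a parameter interval is long, or that parameters are evenly spread in it. The price is a constant factor at each iterate, which is absorbed by $\eta^{n/2}$. This relies on $L$ being large, and we make no claim about the quadratic family.

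Several ingredients are borrowed. Bound periods, and summation over sequences of return depths, come from \cite{BC85,BC91}. Conditions on the sum of the depths appear in \cite{T93b,Lu,GS,Ta}. Lemma \ref{trans} is a finite-difference form of the usual comparison between parameter and space derivatives \cite{BC91,T93b,Ta}. Blumenthal and Yang \cite{BY} also control bound periods for large $L$ by the Lipschitz constant alone. The count is related to the principle that a loss of expansion costs entropy, which underlies the continuity results for Lyapunov exponents in \cite{BCS,Li}. No result from these papers is used in the proof.

Section 2 contains the set-up and two lemmas. Section 3 contains the count and the proof of the theorem.

\section{Fundamental lemmas}

From now on we work with the lifts $f_a(x)=x+a+L\Phi(x)$, $x\in\mathbb R$. Thus $C$ is a $1$-periodic subset of $\mathbb R$, and the $c_i(a)$ are real numbers. Put $d(x)=\operatorname{dist}(x,C)$. We write $f'$ for $f_a'$, since it does not depend on $a$.

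\subsection{Constants and parameter sets}
Let $\nu$ be the number of zeros of $\Phi'$ in $S^1$. Choose disjoint closed arcs around them and $\gamma\in(0,1]$ such that $|\Phi''|\geq\gamma$ on the arcs and $|\Phi'|\geq\gamma$ off their interiors. Let $L\geq L_0=\max\{10,2/\gamma\}$. Then $f'/L=\Phi'+1/L$ has exactly one zero in each arc, and has modulus at least $\gamma/2$ off the arcs. Hence $C$ has $\nu$ points in $[0,1)$, we have $d\leq1/2$, and $|f'|\geq\gamma Ld$ everywhere. With $B=\max\{1,\|\Phi''\|_\infty\}$, $\ell=BL$ and $\kappa=\gamma/B\leq1$, we get
\begin{equation}\label{der}
\kappa\ell\,d(x)\leq|f'(x)|\leq\ell\,d(x)\qquad\text{for all }x\in\mathbb R.
\end{equation}

Fix $\tau\geq L^{-1/11}$ and put $\eta=\tau/\kappa$. Then
\begin{equation}\label{eta}
\eta\geq\ell^{-1/11}\qquad\text{and}\qquad\kappa\ell\eta\geq\tau L\geq8.
\end{equation}
Let $A^{(0)}=[0,1)$. For $n\geq1$, let $A^{(n)}$ be the set of $a\in A^{(n-1)}$ such that
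\begin{equation}\label{good}
\prod_{i=0}^{n-1}d(c_i(a))\geq\eta^n\qquad\text{for every }c\in C.
\end{equation}
By periodicity it is enough to check this for $c\in C\cap[0,1)$. By \eqref{der}, \eqref{eta} and the chain rule,
\begin{equation}\label{incl}
\bigcap_{n\geq0}A^{(n)}\subset A_{L,\tau}.
\end{equation}

\subsection{Cells}
Let $\mathcal D=\{2^{-k}\colon k\geq1\}$. For $\delta\in\mathcal D$, a \emph{$\delta$-cell} is a connected component of $\{x\in\mathbb R\colon\delta/2<d(x)\leq\delta\}$. The cells form a countable partition of $\mathbb R\setminus C$. Each component of $\mathbb R\setminus C$ contains at most two $\delta$-cells, and each $\delta$-cell is an interval of length at most $\delta$.

For $v\geq1$, an interval of length $2v$ meets at most $\nu(2v+1)+1\leq4\nu v$ components of $\mathbb R\setminus C$. Therefore, for every $\delta\in\mathcal D$ and $v\geq1$,
\begin{equation}\label{cells}
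\text{a set of diameter at most $2v$ meets at most $8\nu v$ of the $\delta$-cells.}
\end{equation}

\subsection{Transversality}
The first lemma compares two parameters with the same itinerary. Empty products equal $1$.

\begin{lemma}\label{trans}
Let $m\geq0$, $c\in C$ and $a,b\in A^{(m)}$. Suppose that for each $0\leq i<m$ the points $c_i(a)$ and $c_i(b)$ lie in the same $\delta_i$-cell. Then:
\begin{itemize}
\item[(a)] $|c_m(a)-c_m(b)|\geq\frac12(\kappa\ell/2)^m\delta_0\cdots\delta_{m-1}\,|a-b|$;
\item[(b)] $|c_m(a)-c_m(b)|\leq2\ell^{m-t}\delta_t^2$ for every $0\leq t<m$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $h_i=c_i(a)-c_i(b)$, so that $h_0=a-b$. For $i<m$ the mean value theorem gives
$$h_{i+1}=f'(\xi_i)h_i+(a-b)$$
with $\xi_i$ in the common $\delta_i$-cell. By \eqref{der} we have $\kappa\ell\delta_i/2\leq|f'(\xi_i)|\leq\ell\delta_i$. Let $M_i=f'(\xi_0)\cdots f'(\xi_{i-1})$, with $M_0=1$. Solving the recursion,
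$$h_i=(a-b)M_i\Bigl(1+\sum_{j=1}^iM_j^{-1}\Bigr)\qquad(0\leq i\leq m).$$
Since $\delta_i\geq d(c_i(a))$, it follows from \eqref{good} and \eqref{eta} that for $j\leq m$,
$$|M_j|\geq(\kappa\ell/2)^j\delta_0\cdots\delta_{j-1}\geq(\kappa\ell\eta/2)^j\geq4^j.$$
Hence
$$\tfrac23|M_i||a-b|\leq|h_i|\leq\tfrac43|M_i||a-b|\qquad(0\leq i\leq m).$$
The lower bound with $i=m$ gives (a). The two bounds together give $|h_m|\leq2|M_m/M_t||h_t|$. As $|M_m/M_t|\leq\ell^{m-t}\delta_t$ and $|h_t|\leq\delta_t$, this gives (b).
\end{proof}

\subsection{Bound periods}
For $\delta\in\mathcal D$, define the \emph{bound period} $p(\delta)\geq0$ to be the integer with
\begin{equation}\label{bound}
\ell^{p(\delta)}\delta^{11/6}\leq1<\ell^{p(\delta)+1}\delta^{11/6}.
\end{equation}

\begin{lemma}\label{bind}
Let $\delta\in\mathcal D$, $0\leq m\leq p(\delta)$ and $a\in A^{(m)}$. If $d(x)\leq\delta$, then
$$\prod_{j=1}^md(f_a^jx)\geq2^{-m}\delta^{1/6}.$$
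\end{lemma}

\begin{proof}
Take $z\in C$ with $|x-z|\leq\delta$. By \eqref{der} we have $|f_ax-f_az|\leq\ell\delta^2/2$ and $|f'|\leq\ell$. So $|f_a^jx-f_a^jz|\leq\ell^j\delta^2/2$ for all $j\geq1$. For $1\leq j\leq m$, \eqref{bound} gives $\delta^2\leq\ell^{-12j/11}$. Using \eqref{eta}, then \eqref{good} for $z$, and then $d\leq1$, we find
$$\ell^j\delta^2\leq\ell^{-j/11}\leq\eta^j\leq\prod_{i=1}^jd(f_a^iz)\leq d(f_a^jz).$$
Thus $d(f_a^jx)\geq d(f_a^jz)/2$. The product in the statement is therefore at least $2^{-m}\eta^m\geq2^{-m}\ell^{-m/11}\geq2^{-m}\delta^{1/6}$.
\end{proof}

\section{Parameter exclusion}

\subsection{Decomposition of the parameter set}
For $n\geq1$, $c\in C$ and $\boldsymbol\delta=(\delta_0,\dots,\delta_{n-1})\in\mathcal D^n$, let
$$E_c(\boldsymbol\delta)=\left\{a\in A^{(n-1)}\colon\delta_i/2<d(c_i(a))\leq\delta_i\text{ for }0\leq i<n\right\},$$
and put $P(\boldsymbol\delta)=\delta_0\cdots\delta_{n-1}$. If the points $c_i(a)$ were independent and uniformly distributed modulo $1$, the measure of this set would be at most $\mathrm{const}^nP(\boldsymbol\delta)$. We prove such a bound with a smaller exponent.

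\begin{prop}\label{count}
With $K_1=64\nu/\kappa$, we have $|E_c(\boldsymbol\delta)|\leq K_1^nP(\boldsymbol\delta)^{4/7}$.
\end{prop}

\begin{proof}
We may assume that $E=E_c(\boldsymbol\delta)$ is not empty. Starting from $t_0=0$, and as long as $t_k<n$, define
$$\rho_k=\delta_{t_k},\qquad t_{k+1}=t_k+p(\rho_k)+1.$$
Let $s$ be the last index with $t_s<n$, and put $T=t_s$. These numbers are determined by $\boldsymbol\delta$, so they are the same for all $a\in E$.

\smallskip
\noindent\emph{Step 1: depths in a bound period.}
Take any $a\in E$. For $0\leq k\leq s$, apply Lemma \ref{bind} with $x=c_{t_k}(a)$, $\delta=\rho_k$ and $m=\min\{p(\rho_k),n-1-t_k\}$. It gives
$$\delta_{t_k}\delta_{t_k+1}\cdots\delta_{t_k+m}\geq2^{-m}\rho_k^{7/6}.$$
Multiplying over $k<s$, and over $k\leq s$, we obtain
\begin{equation}\label{depth}
\delta_0\cdots\delta_{T-1}\geq2^{-T}\prod_{k<s}\rho_k^{7/6},\qquad
P(\boldsymbol\delta)\geq2^{-n}\prod_{k\leq s}\rho_k^{7/6}.
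\end{equation}

\smallskip
\noindent\emph{Step 2: the number of itineraries.}
For $0\leq m\leq T$, partition $E$ into \emph{$m$-classes}: $a$ and $b$ are in the same class if $c_i(a)$ and $c_i(b)$ lie in the same cell for each $0\leq i\leq m$. Let $N_m$ be the number of $m$-classes. The set $c_0(E)$ has diameter at most $1$, so $N_0\leq8\nu$ by \eqref{cells}.

Let $k<s$ and $t_k<m\leq t_{k+1}$. By Lemma \ref{trans}(b), the map $a\mapsto c_m(a)$ sends each $(m-1)$-class to a set of diameter at most
$$2\ell^{m-t_k}\rho_k^2\leq2\ell^{m-t_k}\rho_k^{11/6}.$$
By \eqref{bound}, the number $\ell^{m-t_k}\rho_k^{11/6}$ is at most $1$ if $m<t_{k+1}$, and exceeds $1$ if $m=t_{k+1}$. All points of $c_m(E)$ lie in $\delta_m$-cells, so \eqref{cells} yields
$$N_m\leq\begin{cases}8\nu\,N_{m-1}&\text{if }m<t_{k+1},\\
8\nu\,\ell^{t_{k+1}-t_k}\rho_k^{11/6}\,N_{m-1}&\text{if }m=t_{k+1}.\end{cases}$$
Since $T+1\leq n$, it follows that
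\begin{equation}\label{number}
N_T\leq(8\nu)^n\,\ell^T\prod_{k<s}\rho_k^{11/6}.
\end{equation}

\smallskip
\noindent\emph{Step 3: the size of a class.}
If $a$ and $b$ are in the same $T$-class, then $|c_T(a)-c_T(b)|\leq\rho_s$. Lemma \ref{trans}(a) and the first inequality in \eqref{depth} give
$$|a-b|\leq\frac{2\rho_s}{(\kappa\ell/2)^T\delta_0\cdots\delta_{T-1}}\leq(4/\kappa)^n\,\ell^{-T}\rho_s\prod_{k<s}\rho_k^{-7/6}.$$
This bounds the measure of each $T$-class. Multiply by \eqref{number}, and use $\rho_s\leq\rho_s^{2/3}$ and the second inequality in \eqref{depth}:
$$|E|\leq(32\nu/\kappa)^n\prod_{k\leq s}\rho_k^{2/3}\leq(32\nu/\kappa)^n\bigl(2^nP(\boldsymbol\delta)\bigr)^{4/7}\leq K_1^nP(\boldsymbol\delta)^{4/7}.\qedhere$$
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of the Main Theorem]
Let $n\geq1$ and $a\in A^{(n-1)}\setminus A^{(n)}$. Then \eqref{good} fails for some $c\in C\cap[0,1)$. Since $a\in A^{(n-1)}$, none of $c_0(a),\dots,c_{n-2}(a)$ lies in $C$. By Lemma \ref{trans}(a), the cells containing these points, together with the value $c_{n-1}(a)$, determine $a$. So $c_{n-1}(a)\in C$ for only countably many such $a$. Every other such $a$ belongs to some $E_c(\boldsymbol\delta)$ with $P(\boldsymbol\delta)<(2\eta)^n$.

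For these $\boldsymbol\delta$ we have $P(\boldsymbol\delta)^{4/7}\leq(2\eta)^{n/2}P(\boldsymbol\delta)^{1/14}$. Moreover
$$\sum_{\boldsymbol\delta\in\mathcal D^n}P(\boldsymbol\delta)^{1/14}=\Bigl(\sum_{k\geq1}2^{-k/14}\Bigr)^n\leq20^n.$$
With $K_2=30\nu K_1$, Proposition \ref{count} now gives
$$|A^{(n-1)}\setminus A^{(n)}|\leq\nu K_1^n(2\eta)^{n/2}20^n\leq(K_2\sqrt\eta)^n.$$
For $n=1$ we can do better. As $c_0(a)=c_0(0)+a$, we have $|A^{(0)}\setminus A^{(1)}|\leq2\nu^2\eta$.

If $K_2\sqrt\eta\leq1/2$, then by \eqref{incl},
$$1-|A_{L,\tau}|\leq2\nu^2\eta+\sum_{n\geq2}(K_2\sqrt\eta)^n\leq4K_2^2\eta.$$
If $K_2\sqrt\eta>1/2$, the same bound holds trivially. Since $\eta=\tau/\kappa$, the theorem follows with $K=4K_2^2/\kappa$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC85} M. Benedicks and L. Carleson, \emph{On iterations of $1-ax^2$ on $(-1,1)$}, Ann. of Math. (2) \textbf{122} (1985), 1--25.

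\bibitem{BC91} M. Benedicks and L. Carleson, \emph{The dynamics of the H\'enon map}, Ann. of Math. (2) \textbf{133} (1991), 73--169.

\bibitem{BY} A. Blumenthal and Y. Yang, \emph{Positive Lyapunov exponent for random perturbations of predominantly expanding multimodal circle maps}, arXiv:1805.09219.

\bibitem{BCS} J. Buzzi, S. Crovisier and O. Sarig, \emph{Continuity properties of Lyapunov exponents for surface diffeomorphisms}, Invent. Math. \textbf{230} (2022), 767--849.

\bibitem{CE} P. Collet and J.-P. Eckmann, \emph{Positive Liapunov exponents and absolute continuity for maps of the interval}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 13--46.

\bibitem{GS} B. Gao and W. Shen, \emph{Summability implies Collet--Eckmann almost surely}, arXiv:1111.3720.

\bibitem{J} M. Jakobson, \emph{Absolutely continuous invariant measures for one-parameter families of one-dimensional maps}, Comm. Math. Phys. \textbf{81} (1981), 39--88.

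\bibitem{Li} H. Li, \emph{Entropy continuity of Lyapunov exponents for non-flat 1-dimensional maps}, arXiv:2412.19007.

\bibitem{Lu} S. Luzzatto, \emph{Bounded recurrence of critical points and Jakobson's theorem}, in: The Mandelbrot set, theme and variations, London Math. Soc. Lecture Note Ser. \textbf{274}, Cambridge Univ. Press, 2000.

\bibitem{Ta} H. Takahasi, \emph{Asymptotic likelihood of chaos for smooth families of circle maps}, arXiv:0908.0448.

\bibitem{TW} H. Takahasi and Q. Wang, \emph{Nonuniformly expanding 1D maps with logarithmic singularities}, arXiv:1106.1707.

\bibitem{T93a} M. Tsujii, \emph{A proof of Benedicks--Carleson--Jacobson theorem}, Tokyo J. Math. \textbf{16} (1993), 295--310.

\bibitem{T93b} M. Tsujii, \emph{Positive Lyapunov exponents in families of one dimensional dynamical systems}, Invent. Math. \textbf{111} (1993), 113--137.

\bibitem{WY02} Q. Wang and L.-S. Young, \emph{From invariant curves to strange attractors}, Comm. Math. Phys. \textbf{225} (2002), 275--304.

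\bibitem{WY06} Q. Wang and L.-S. Young, \emph{Nonuniformly expanding 1D maps}, Comm. Math. Phys. \textbf{264} (2006), 255--282.

\bibitem{Y} J.-C. Yoccoz, \emph{A proof of Jakobson's theorem}, in: P. Berger and J.-C. Yoccoz, Strong regularity, Ast\'erisque \textbf{410} (2019).

\end{thebibliography}

\end{document}
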